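\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\AA{\mathcal{A}}

\title[Curvature of digraphs of bounded degree]{Path chains and combinatorial curvature of digraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigor'yan asked whether the combinatorial curvature $K_x$ of a digraph, defined by means of its path chain complex, is bounded by a constant depending only on the maximal degree $D$. We show that the answer is positive for $D\leq 4$ and negative for $D\geq 5$. For the positive part, we find an explicit orthogonal basis of $\Omega_p(G)$ for every $p\geq 6$ and every digraph $G$ of degree at most four without double arrows. For the negative part, we show that the curvatures of acyclic digraphs of degree at most five are dense in $\RR$ and can be exponentially large in the number of vertices, and that in degree six every rational number occurs.
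\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Grigor'yan, Lin, Muranov and Yau \cite{GLMY} associated with a digraph $G$ a chain complex $\Omega_\bullet(G)$, whose elements are linear combinations of paths. Over $\RR$ its components carry inner products, which makes it possible to define geometric invariants of $G$. One of them is the combinatorial curvature of a vertex $x$, studied by Grigor'yan in \cite{Gri}:
\[
K_x=\sum_{p\geq 0}(-1)^p\,\frac{[x,\Omega_p]}{p+1}.
\]
Here $[x,\Omega_p]$ is a weighted number of visits to $x$ by an orthonormal basis of $\Omega_p(G)$. If the complex is bounded, the curvatures add up to its Euler characteristic, as in the Gauss--Bonnet theorem.

The analogous curvature of a clique complex \cite{Kni} is determined by the neighbours of a vertex, so it is bounded in terms of the degree. One of the problems posed in \cite{Gri} asks whether this remains true for digraphs:
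\begin{quote}
\emph{Is there a constant $C_D$, depending only on the maximal degree $D$ of a digraph, such that $|K_x|\leq C_D$?}
\end{quote}
Each single term of the series is easily bounded in terms of $D$ and $p$ (Proposition~\ref{prop:trivial}). The issue is that $\Omega_p(G)$ can be nonzero for arbitrarily large $p$ already when $D=4$. Therefore one has to understand path chains of all lengths, and the cancellations between them.

For general digraphs, the structure of $\Omega_3(G)$ is studied by Li--Shen \cite{LS} and Burfitt--Cutler \cite{BC}. Fu and Ivanov \cite{FI} described a basis of $\Omega_p(G)$ for all $p$, in terms of classes of paths under \emph{short moves}, when $G$ has no multisquares. Tang and Yau \cite{TY} computed path chains of certain circulant digraphs, including one of degree four with an unbounded complex.

We answer Grigor'yan's question for every $D$. A digraph of degree four may contain multisquares, but we show that long path chains avoid them, so that the argument of \cite{FI} applies. We then determine all classes of paths that can occur. They come from two patterns, snakes and ladders (Theorem~\ref{th:classification}). Along each pattern the terms of the curvature series split into monotone sequences and a summable error, which gives a uniform bound. A fifth arrow at a vertex destroys this monotonicity.

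The series diverges at a vertex of a double arrow (Remark~\ref{rem:double}). So a digraph whose curvature is defined at every vertex has no double arrows. We denote by $K_x^{(N)}$ the sum of the terms with $p\leq N$. Our results are collected in the following statement (see Theorems~\ref{th:bounded}, \ref{th:five} and~\ref{th:six}).

\begin{theorem*}
A constant $C_D$ exists if and only if $D\leq 4$. More precisely:
\begin{enumerate}
\item If $G$ has degree at most $4$ and no double arrows, then $|K_x^{(N)}|\leq 1200$ for all $x$ and $N$.
\item The curvatures of vertices of acyclic digraphs of degree at most $5$ form a dense subset of $\RR$.
\item For every $j\geq 1$ there is an acyclic digraph of degree at most $5$, with at most $10j+1$ vertices, in which $|K_x|\geq 4^j/(4j+1)$ for some $x$.
\item The set of curvatures of vertices of acyclic digraphs of degree at most $6$ is~$\QQ$.
\end{enumerate}
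In {\rm (2)} and {\rm (4)} it is enough to use digraphs without multisquares.
\end{theorem*}

{\bf Open questions.} Two quantitative questions are left open.
\begin{itemize}
\item What is the optimal constant $C_4$? We have made no attempt to optimise it.
\item Is every rational number the curvature of a vertex in a digraph of degree at most five?
\end{itemize}

\section{Path chains and curvature}

All digraphs are finite and have no loops, and the coefficients are real. A \emph{double arrow} is a pair of arrows $x\to y\to x$. We write $N^+(x)$ and $N^-(x)$ for the sets of out-neighbours and in-neighbours of $x$, and $d^\pm(x)=|N^\pm(x)|$. The \emph{degree} of a digraph is the maximum of $d^+(x)+d^-(x)$. For sets of vertices, $A\to B$ means that $a\to b$ for all $a\in A$ and $b\in B$. A \emph{multisquare} consists of three or more paths of length two between a pair of vertices at directed distance two.

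\subsection{Definition}

A \emph{$p$-path} is a sequence $P=(x_0,\dots,x_p)$ with $x_{i}\to x_{i+1}$ for all $i<p$. Consider the vector space spanned by symbols $e_{x_0,\dots,x_p}$, indexed by all sequences of vertices, in which the symbols with two equal consecutive entries are set to zero. It has the differential
\[
\partial e_{x_0,\dots,x_p}=\sum_{i=0}^p(-1)^i e_{x_0,\dots,\hat x_i,\dots,x_p}.
\]
Let $\AA_p$ be the span of the $p$-paths. Following \cite{GLMY}, the path chain complex is given by
\[
\Omega_p=\Omega_p(G)=\AA_p\cap\partial^{-1}(\AA_{p-1}).
\]
The coefficient of $e_P$ in $\omega\in\AA_p$ is denoted by $\omega(P)$.

Equip $\AA_p$ with the inner product for which the $e_P$ are orthonormal. Let $\mu(P)\in[0,1]$ be the squared norm of the orthogonal projection of $e_P$ to $\Omega_p$. Equivalently, $\mu(P)=\sum_k\omega_k(P)^2$ for any orthonormal basis $(\omega_k)$ of $\Omega_p$. Let $[x,P]$ be the number of indices $i$ with $x_i=x$.

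\begin{definition}[\cite{Gri}]
For a vertex $x$, put
\[
[x,\Omega_p]=\sum_P\mu(P)\,[x,P],\qquad
K^{(N)}_x=\sum_{p=0}^N(-1)^p\frac{[x,\Omega_p]}{p+1},
\]
where $P$ runs over the $p$-paths. The \emph{curvature} is $K_x=\lim_{N\to\infty}K_x^{(N)}$, provided that the limit exists.
\end{definition}

The space $\Omega_p$ is defined over $\QQ$, so the numbers $\mu(P)$ are rational. In particular, the curvatures of an acyclic digraph are rational.

\begin{remark}\label{rem:double}
If $x\to y\to x$, then both alternating $p$-paths $(x,y,x,\dots)$ and $(y,x,y,\dots)$ lie in $\Omega_p$. Hence $[x,\Omega_p]\geq p+1$ for all $p$, and $K_x$ is not defined.
\end{remark}

\begin{proposition}\label{prop:trivial}
If $G$ has degree at most $D$, then $[x,\Omega_0]=1$ and
\[
0\leq \frac{[x,\Omega_p]}{p+1}\leq D(D-1)^{p-1}\qquad\text{for } p\geq 1.
\]
\end{proposition}

\begin{proof}
Fix $i$ and build a $p$-path with $x_i=x$ one arrow at a time, starting at $x$. There are at most $D$ choices for the first arrow and at most $D-1$ for each later one. Now sum over $i$ and use $\mu(P)\leq 1$.
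\end{proof}

\subsection{The equations of path chains}

From now on, digraphs have no double arrows. Let $P=(x_0,\dots,x_p)$ be a path and $0<i<p$. We say that $P$ is \emph{closed} at the position $i$ if $x_{i-1}\to x_{i+1}$, and \emph{open} at $i$ otherwise. The elements of
\[
F_i(P)=\{v\mid x_{i-1}\to v\to x_{i+1}\}
\]
are called the \emph{fillers} at $i$. For a filler $v$, let $P[i,v]$ be the path obtained by replacing $x_i$ with $v$. The next description is standard; see \cite{GLMY,FI}.

\begin{lemma}\label{lem:equations}
An element $\omega\in\AA_p$ lies in $\Omega_p$ if and only if
\begin{equation}\label{eq:equations}
\sum_{v\in F_i(P)}\omega(P[i,v])=0
\end{equation}
whenever a $p$-path $P$ is open at $i$.
\end{lemma}

\begin{proof}
Deleting an end vertex of $P$, or a vertex at a closed position, gives a path. Deleting the vertex at an open position $i$ gives a sequence without consecutive repetitions in which exactly one consecutive pair is not an arrow. The coefficient of this sequence in $\partial\omega$ is $(-1)^i$ times the sum in \eqref{eq:equations}.
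\end{proof}

\section{Short moves in degree four}

In this section and the next two, $G$ has degree at most $4$.

\subsection{Essential paths}

A $p$-path $P$ is called \emph{essential} if $\omega(P)\neq 0$ for some $\omega\in\Omega_p$. Only essential paths contribute to the curvature.

\begin{lemma}\label{lem:degrees}
Let $P=(x_0,\dots,x_p)$ be essential and $p\geq 5$.
\begin{enumerate}
\item We have $d^-(x_j)\leq 2$ for $j\leq p-2$, and $d^+(x_j)\leq 2$ for $j\geq 2$.
\item There is exactly one filler at each closed position, and there are exactly two at each open position.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu_i=|F_i(P)|$ if $P$ is open at $i$, and $\nu_i=|F_i(P)|+1$ otherwise. By \eqref{eq:equations} we have $\nu_i\geq 2$, and clearly
\[
\nu_i\leq\min\bigl(d^+(x_{i-1}),\,d^-(x_{i+1})\bigr).
\]
Since $d^++d^-\leq 4$, this gives (1). As $p\geq 5$, each position satisfies $i-1\geq 2$ or $i+1\leq p-2$. So (1) implies $\nu_i=2$, which is (2).
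\end{proof}

Let $p\geq 5$. If an essential $p$-path $P$ is open at $i$, we put $\tau_iP=P[i,v]$, where $v$ is the second filler. This is a \emph{short move} in the sense of \cite{FI}. Equation \eqref{eq:equations} now reads
\begin{equation}\label{eq:sign}
\omega(\tau_iP)=-\omega(P).
\end{equation}
In particular, $\tau_iP$ is essential. A \emph{class} is an equivalence class of essential $p$-paths under short moves. By Lemma~\ref{lem:degrees}\,(2), a path that differs from an essential path at just one interior position lies in the same class.

The following is the argument of Fu and Ivanov \cite{FI}, with Lemma~\ref{lem:degrees} replacing the absence of multisquares.

\begin{proposition}\label{prop:basis}
For $p\geq 5$, the space $\Omega_p$ has an orthogonal basis $(\omega_c)$ indexed by the classes, where $\omega_c$ has support $c$ and coefficients $\pm1$. Therefore
\begin{equation}\label{eq:average}
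[x,\Omega_p]=\sum_c\frac1{|c|}\sum_{P\in c}[x,P].
\end{equation}
\end{proposition}

\begin{proof}
If an equation \eqref{eq:equations} involves a path from $c$, then it involves only paths from $c$. So the restriction of any $\omega\in\Omega_p$ to $c$ lies in $\Omega_p$, and $\omega$ is the sum of these restrictions. By \eqref{eq:sign}, the restriction to $c$ is determined by one coefficient, and all its coefficients have the same absolute value. It is nonzero for some $\omega$, because $c$ consists of essential paths.
\end{proof}

\subsection{Snakes and ladders}

\begin{definition}
Let $J\subseteq\ZZ$ be an interval, possibly infinite.
\begin{enumerate}
\item A \emph{snake} is a sequence of vertices $(s_k)_{k\in J}$ with $s_k\to s_{k+1}$ and $s_k\to s_{k+2}$ whenever the indices lie in $J$.
\item A \emph{ladder} is a sequence $(L_k)_{k\in J}$ of two-element sets of vertices, called \emph{layers}, with $L_k\to L_{k+1}$.
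\item A \emph{head} of a layer $L$ is a path of one of the following forms:
\begin{itemize}
\item $(v)$, where $v\to L$;
\item $(u,v)$, where $\{u,v\}\to L$;
\item $(w,u,v)$, where $w\to\{u,v\}\to L$.
\end{itemize}
A \emph{tail} of $L$ is defined in the same way after reversing all arrows.
\end{enumerate}
\end{definition}

Vertices may repeat in snakes and ladders, but three consecutive terms of a snake are distinct, and two consecutive layers are disjoint. Snakes go back to \cite{GLMY}. For the circulant digraph $\vec C_5^{1,2}$, compare the first two examples below with \cite{TY}. In all three examples $p\geq 6$.

\begin{example}\label{ex:I}
A snake $(s_0,\dots,s_p)$ is a path closed at every position. It lies in $\Omega_p$ and forms a class by itself. We call it a class of \emph{type I}.
\end{example}

\begin{example}\label{ex:II}
Let $s=(s_0,\dots,s_{p+1})$ be a snake, and let $s^k$ be obtained by deleting $s_k$. Since $s$, $s^0$ and $s^{p+1}$ are snakes,
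\[
\sum_{k=1}^p(-1)^ke_{s^k}=\partial e_s-e_{s^0}-(-1)^{p+1}e_{s^{p+1}}\in\Omega_p.
\]
The paths $s^1,\dots,s^p$ are distinct, hence essential. The paths $s^k$ and $s^{k+1}$ differ only at the position $k$, and $s^k$ is closed outside the positions $k-1$ and $k$. So $\{s^1,\dots,s^p\}$ is a class, which we call a class of \emph{type II}. It determines $s$, because $s^1$ is its only path that is open just at the position $1$, and $s^2=\tau_1s^1$.
\end{example}

\begin{example}\label{ex:III}
Let $L_1,\dots,L_m$ be a ladder with $L_k=\{a_k,b_k\}$. Let $h$ be a head of $L_1$ and $t$ a tail of $L_m$, such that $|h|+m+|t|=p+1$, where $|h|$ and $|t|$ are the numbers of vertices. Writing concatenation as a product, consider
\[
h\,(a_1-b_1)\cdots(a_m-b_m)\,t\in\AA_p.
\]
Its paths are closed at the interior positions belonging to $h$ and $t$, and at the positions of the layers the sums \eqref{eq:equations} vanish. So it lies in $\Omega_p$. By Lemma~\ref{lem:degrees}\,(2), its paths are open at the positions of the layers. Thus its support is a class, which determines $h$, $t$ and the ladder. We call it a class of \emph{type III}.
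\end{example}

The three types are disjoint. Indeed, only the classes of type I have one element, and only in type III are all paths open at the position $3$.

\section{The basis of path chains in degree four}

\subsection{Inserting a vertex}

\begin{lemma}\label{lem:insert}
Let $P=(x_0,\dots,x_p)$ be essential and $p\geq 5$. Suppose that $P$ is open at $j$ and closed at $j+1$, and that $d^-(x_{j+2})\leq 2$. Let $y$ be the second filler at $j$. Then
\[
(x_{j-1},\,y,\,x_j,\,x_{j+1},\,x_{j+2})
\]
is a snake, and replacing $(x_j,x_{j+1})$ with $(y,x_j)$ in $P$ gives an essential path.
\end{lemma}

\begin{proof}
The set $N^-(x_{j+2})=\{x_j,x_{j+1}\}$ does not contain $y$. So $\tau_jP$ is open at $j+1$, and its second filler there must be $x_j$. Hence $y\to x_j$. The other arrows of the snake are given, and the required path is $\tau_{j+1}\tau_jP$.
\end{proof}

\subsection{The list of classes}

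\begin{theorem}\label{th:classification}
Let $G$ be a digraph of degree at most $4$ without double arrows, and let $p\geq 6$. Then every class has type I, II or III. Consequently, the chains of Examples~\ref{ex:I}, \ref{ex:II} and~\ref{ex:III}, taken up to sign, form an orthogonal basis of $\Omega_p(G)$.
\end{theorem}

\begin{proof}
Let $c$ be a class. We distinguish two cases.

\smallskip
\emph{Case 1: some $P\in c$ is closed at a position $i$ with $3\leq i\leq p-3$.}
If $P$ is closed everywhere, then $c$ has type I. Otherwise, reversing all arrows if necessary, we may assume that $P$ is open at some position $j<i$. Take the largest such $j$. Then $j+2\leq p-2$, so Lemma~\ref{lem:insert} applies. It gives a path
\[
s=(s_0,\dots,s_{p+1})=(x_0,\dots,x_{j-1},y,x_j,\dots,x_p)
\]
in which $(s_{j-1},\dots,s_{j+3})$ is a snake.

Choose a maximal interval $[a,b]\supseteq[j-1,j+3]$ for which $(s_a,\dots,s_b)$ is a snake. The sequences $s^k$ with $a<k<b$ are paths, consecutive ones differ at one interior position, and $s^j=P$. So all of them lie in $c$. We claim that $a=0$.

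Suppose that $a>0$. Since $b-a\geq 4$, the path $s^{a+3}$ lies in $c$. It contains the segment
\[
(s_{a-1},\,s_a,\,s_{a+1},\,s_{a+2},\,s_{a+4}).
\]
It is open at $a$ by maximality, and it is closed at $a+1$. Also $d^-(s_{a+2})\leq 2$, because $s_{a+2}\to\{s_{a+3},s_{a+4}\}$. By Lemma~\ref{lem:insert}, there is a vertex $z$ such that $(s_{a-1},z,s_a,s_{a+1},s_{a+2})$ is a snake, and there is an essential path $Q$ containing the segment
\[
(s_{a-1},\,z,\,s_a,\,s_{a+2},\,s_{a+4}).
\]
Each of $s_a$ and $s_{a+1}$ now has two known in-neighbours, and therefore
\[
N^+(s_a)=\{s_{a+1},s_{a+2}\},\qquad N^+(s_{a+1})=\{s_{a+2},s_{a+3}\}.
\]
If $Q$ is closed at $a+2$, then $s_{a+4}=s_{a+1}$, which gives a double arrow between $s_{a+1}$ and $s_{a+2}$. If $Q$ is open at $a+2$, then the second filler is $s_{a+1}$, so $s_{a+4}\in\{s_{a+2},s_{a+3}\}$. Both are impossible, and hence $a=0$.

The same argument with the arrows reversed gives $b=p+1$. So $s$ is a snake and $c$ has type II.

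\smallskip
\emph{Case 2: all paths of $c$ are open at all positions $3,\dots,p-3$.}
Let $[a,b]\supseteq[3,p-3]$ be the maximal interval of positions at which all paths of $c$ are open. We first show that for $a\leq i\leq b$ the set $L_i=F_i(P)$ does not depend on $P\in c$.

For $3\leq i\leq p-3$, Lemma~\ref{lem:degrees} gives $F_i(P)=N^+(x_{i-1})=N^-(x_{i+1})$. A short move changes at most one of $x_{i-1}$ and $x_{i+1}$, so it preserves $F_i(P)$. For $a\leq i\leq 2$ we use descending induction. Each $v\in F_i(P)$ is the $i$-th vertex of a path in $c$, so $v\to L_{i+1}$. The vertices of $L_{i+1}$ have in-degree at most two. Hence $F_i(P)$ is the set of in-neighbours of either of them. The positions $i>p-3$ are symmetric.

It follows that $L_a,\dots,L_b$ is a ladder, and that the $(a-1)$-th vertex of any path in $c$ has arrows to both vertices of $L_a$. We now show that all paths in $c$ begin with the same head of $L_a$. This is clear for $a=1$.

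Let $a\in\{2,3\}$, and choose $P\in c$ closed at $a-1$. Put $u=x_{a-2}$ and $v=x_{a-1}$, so that $N^-(x_a)=\{u,v\}$. The $(a-1)$-th vertex of any path in $c$ is then $u$ or $v$. If $\tau_aP$ were open at $a-1$, its second filler would be $u$, giving a loop. So it is closed there, and $\{u,v\}\to L_a$. For $a=2$ we have found a head.

For $a=3$, note that $d^+(u)\geq 3$, so $x_0$ is the only in-neighbour of $u$. Suppose that $P$ is open at $1$, with second filler $y$. Then $y\notin\{u,v\}$, so $\tau_1P$ is open at $2$ with second filler $u$. Thus $y\to u$ and $y=x_0$, which contradicts $x_0\to y$. Hence $x_0\to v$, and $(x_0,u,v)$ is a head.

A path that starts with this head and continues in $L_a$ is closed at all interior positions less than $a$. So no sequence of short moves changes the head. By symmetry, all paths of $c$ end with the same tail of $L_b$. Therefore $c$ is contained in a class of type III, and so it equals that class.
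\end{proof}

\section{Boundedness of the curvature in degree four}

\subsection{Alternating sums}

For a real sequence $u=(u_p)_{p\geq 7}$, put
\[
\|u\|=\sup_{N\geq 7}\Bigl|\sum_{p=7}^N(-1)^pu_p\Bigr|.
\]
This satisfies the triangle inequality. If $u$ is nonnegative and nonincreasing, then $\|u\|\leq u_7$.

For $l,r\in\ZZ_{\geq0}\cup\{\infty\}$, let $f_{l,r}(p)$ be the number of pairs of integers $(i,j)$ with $0\leq i\leq l$, $0\leq j\leq r$ and $i+j=p$.

\begin{lemma}\label{lem:monotone}
The sequence $g_{l,r}(p)=f_{l,r}(p)/(p+1)$ is nonincreasing and takes values in $[0,1]$.
\end{lemma}

\begin{proof}
We have $f_{l,r}(p)=\max\bigl(0,\min(p+1,\ l+1,\ r+1,\ l+r+1-p)\bigr)$. Each of the four entries of the minimum is nonincreasing after division by $p+1$.
\end{proof}

Fix a vertex $x$. By \eqref{eq:average} and Theorem~\ref{th:classification}, for $p\geq 7$ we can write
\begin{equation}\label{eq:split}
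\frac{[x,\Omega_p]}{p+1}=S_p+\Lambda_p+H_p+T_p.
\end{equation}
Here $S_p$ is the contribution of the classes of types I and II. The terms $\Lambda_p$, $H_p$ and $T_p$ come from the occurrences of $x$ in the layers, heads and tails, respectively, of the classes of type III.

\subsection{The contribution of snakes}

\begin{lemma}\label{lem:snakes}
We have $\|S\|\leq 10$.
\end{lemma}

\begin{proof}
A snake $(s_0,\dots,s_m)$ with $m\geq 3$ has at most one extension by a term $s_{m+1}$. Indeed, $d^-(s_{m-1})\geq 2$, so $s_{m-1}$ has at most one out-neighbour other than $s_m$. The same holds on the left. Thus such a snake extends to a unique maximal one.

An occurrence of $x$ in a snake is the same as an indexing of this snake with $s_0=x$. We group the occurrences that contribute to $S$ according to the maximal indexed snake $(s_k)_{-l\leq k\leq r}$ containing them, where $l$ and $r$ may be infinite. Since $l+r\geq 7$, we have $r\geq 4$ or $l\geq 4$. If $r\geq 4$, then
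\[
N^-(s_2)=\{x,s_1\},\qquad N^+(s_2)=\{s_3,s_4\},\qquad s_3\to s_4.
\]
So the maximal snake is determined by $s_2\in N^+(x)$. Likewise, if $l\geq 4$, it is determined by $s_{-2}\in N^-(x)$. Hence there are at most four groups.

Fix a group, and write $f=f_{l,r}$ and $g=g_{l,r}$. Its classes of type I contribute $f(p)$ to $[x,\Omega_p]$. In a class of type II, an end term of the snake belongs to all $p$ paths, and any other term belongs to $p-1$ of them. So type II contributes $(1-1/p)f(p+1)+e_p/p$, where $e_p\in\{0,1,2\}$ counts the segments with $p+2$ terms having the index $0$ at an end. The total contribution to $S_p$ is
\[
g(p)+g(p+1)+\frac{e_p-2g(p+1)}{p(p+1)}.
\]
By Lemma~\ref{lem:monotone}, the norm of this sequence is at most $2+\sum_{p\geq 7}\frac{2}{p(p+1)}=\frac{16}7$. Finally, $4\cdot\frac{16}7<10$.
\end{proof}

\subsection{The contribution of ladders}

\begin{lemma}\label{lem:ladders}
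We have $\|\Lambda\|\leq 45$, $\|H\|\leq 18$ and $\|T\|\leq 18$.
\end{lemma}

\begin{proof}
Heads and tails have at most three vertices. So for $p\geq 7$ a class of type III has at least two layers. In a ladder with at least two layers, the vertices of the last layer have out-degree at most two, and those of the first layer have in-degree at most two. Hence it extends to a unique maximal ladder $(L_k)_{k\in J}$.

Consider a class whose first layer is $L_k$. Its head belongs to the following list.
\begin{enumerate}
\item[(a)] If $k-1\in J$: one of the two vertices of $L_{k-1}$.
\item[(b)] If $k=\min J$: a vertex $w$ with $w\to L_{\min J}$. By maximality, there is at most one such vertex.
\item[(c)] If $k=\min J+1$ and $L_{\min J}=\{u,v\}$ with $u\to v$: the path $(u,v)$, or the path $(w,u,v)$ with $w$ as in (b).
\end{enumerate}
To see this, note that for $k-1\in J$ the in-neighbours of each vertex of $L_k$ are exactly the vertices of $L_{k-1}$. A head ending with $(u,v)$ forces $k-1\in J$, $L_{k-1}=\{u,v\}$ and $d^+(u)\geq 3$. Then $d^-(u)\leq 1$, and so $k-1=\min J$. Conversely, every item in the list is a head of $L_k$.

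Suppose that $0\in J$. For $i\geq 1$, let $\alpha_i$ be the number of pairs $(k,h)$, where $k\in J$, $k\leq 0$, $h$ is a head of $L_k$ from the list, and $|h|-k=i$. If $J$ is unbounded below, then $\alpha_i=2$ for all $i$. If $\min J=-l$, then
\[
(\alpha_1,\alpha_2,\dots)=(\underbrace{2,\dots,2}_{l},\ \varepsilon+\rho,\ \varepsilon\rho,\ 0,\ 0,\dots).
\]
Here $\varepsilon,\rho\in\{0,1\}$, with $\varepsilon=1$ when $w$ exists, and $\rho=1$ when $l\geq 1$ and the vertices of $L_{-l}$ are joined by an arrow. In all cases $\alpha$ is nonincreasing and bounded by $2$. The same is true of the sequence $\beta$ defined symmetrically by tails.

\smallskip
\emph{Occurrences in layers.} We group them according to the maximal indexed ladder with $x\in L_0$. It is determined by $(L_0,L_1)$ or by $(L_{-1},L_0)$. The layer $L_{\pm1}$ is a subset of $N^\pm(x)$, and it leaves at most three choices for the second vertex of $L_0$. So the number of groups is at most
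\[
3\binom{d^+(x)}2+3\binom{d^-(x)}2\leq 18.
\]
A vertex of a layer is used by half of the paths in the class. So one group contributes $\frac12\sum_{i+j=p}\alpha_i\beta_j$ to $[x,\Omega_p]$.

Each of $\alpha$ and $\beta$ is a sum of at most two indicator functions of intervals starting at $1$. Hence $\sum_{i+j=p}\alpha_i\beta_j$ is a sum of at most four functions of the form $f_{l',r'}(p-2)$. By Lemma~\ref{lem:monotone}, the sequence
\[
\frac{f_{l',r'}(p-2)}{p+1}=g_{l',r'}(p-2)-\frac{2g_{l',r'}(p-2)}{p+1}
\]
has norm at most $1+\frac14$. Therefore $\|\Lambda\|\leq 18\cdot\frac12\cdot4\cdot\frac54=45$.

\smallskip
\emph{Occurrences in heads.} We group them according to the head $h$ and the first two layers $L_0,L_1$ of the class. If $x$ is one of the last two vertices of $h$, there are at most six choices for $L_0\subseteq N^+(x)$, and then at most three for $h$. If $h=(x,u,v)$, there are at most six choices for $h$, and $L_0=N^+(v)$. The vertices of $L_0$ have out-degree at most three, which leaves at most three choices for $L_1$. So there are at most $(18+6)\cdot 3=72$ groups.

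One group contributes $\beta_{p-|h|}/(p+1)$ to $H_p$. For $p\geq 7$ this sequence is nonincreasing and bounded by $\frac14$. Thus $\|H\|\leq 18$. The bound for $T$ is symmetric.
\end{proof}

\subsection{The bound}

\begin{theorem}\label{th:bounded}
Let $G$ be a digraph of degree at most $4$ without double arrows. Then $|K_x^{(N)}|\leq 1200$ for every vertex $x$ and every $N$. In particular, $|K_x|\leq 1200$ whenever $K_x$ is defined.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:trivial}, the terms with even $p\leq 6$ add up to at most $1+12+108+972=1093$. The terms with odd $p\leq 6$ have the opposite sign, and their absolute values add up to at most $4+36+324=364$. By \eqref{eq:split} and Lemmas~\ref{lem:snakes} and~\ref{lem:ladders},
\[
|K_x^{(N)}|\leq 1093+10+45+18+18<1200.\qedhere
\]
\end{proof}

\section{Nonexistence of bounds in higher degrees}

\subsection{Digraphs built from trees}

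Let $\mathcal T$ be a finite rooted tree. Assign pairwise disjoint nonempty finite sets $V_t$ to its nodes, with the set $\{x\}$ at the root. Let $G_{\mathcal T}$ be the digraph on $\bigsqcup_tV_t$ whose arrows are given by $V_t\to V_{t'}$ for each node $t$ and each child $t'$ of $t$. This digraph is acyclic. If $|V_t|\leq 2$ for all $t$, it has no multisquares.

\begin{proposition}\label{prop:tree}
For $p\geq 1$, in the digraph $G_{\mathcal T}$ we have
\[
[x,\Omega_p]=\sum_{t_0,\dots,t_p}|V_{t_p}|\prod_{i=1}^{p-1}\bigl(|V_{t_i}|-1\bigr),
\]
where $t_0$ is the root and each $t_{i+1}$ is a child of $t_i$.
\end{proposition}

\begin{proof}
The vertex $x$ occurs in a path only as its first vertex. The equations \eqref{eq:equations} do not mix paths with different end vertices. So $[x,\Omega_p]$ is the sum, over all vertices $y$, of the dimensions of the spaces of path chains of length $p$ from $x$ to $y$.

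For $y\in V_{t_p}$, the paths from $x$ to $y$ span $\bigotimes_{i=1}^{p-1}\RR^{V_{t_i}}$, and they are open at all positions. By Lemma~\ref{lem:equations}, the path chains form the tensor product of the hyperplanes of vectors with zero coordinate sum.
\end{proof}

Call a node $t$ a \emph{pair} if $|V_t|=2$, and a \emph{singleton} if $|V_t|=1$.

\begin{corollary}\label{cor:tree}
Suppose that all nodes other than the root and the leaves are pairs. Let $n_p$ be the number of vertices of $G_{\mathcal T}$ at distance $p$ from $x$. Then
\[
K_x=\sum_{p\geq 0}(-1)^p\frac{n_p}{p+1}.
\]
\end{corollary}

\subsection{Degree five}

\begin{theorem}\label{th:five}\
\begin{enumerate}
\item The curvatures of vertices of acyclic digraphs of degree at most $5$ without multisquares are dense in $\RR$.
\item For every $j\geq 1$ there is an acyclic digraph of degree at most $5$, with at most $10j+1$ vertices, in which $|K_x|\geq 4^j/(4j+1)$ for some $x$.
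\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $E$ be a finite set of positive integers, and let $m$ be larger than all its elements. Take the root followed by a chain of $m$ pairs. For each $p\in E$, attach a singleton leaf to the node of this chain at depth $p-1$. In the resulting digraph $d^-\leq 2$ and $d^+\leq 3$ at every vertex. By Corollary~\ref{cor:tree},
\[
K_x=1+2\sum_{p=1}^m\frac{(-1)^p}{p+1}+\sum_{p\in E}\frac{(-1)^p}{p+1}.
\]
As $m\to\infty$, this tends to $2\ln2-1+\sum_{p\in E}(-1)^p/(p+1)$. The numbers $(-1)^p/(p+1)$ tend to zero, while the positive ones and the negative ones both have divergent sums. So their finite subsums are dense in $\RR$.

(2) Let $G_m$ be given by the root followed by a chain of $m$ nodes whose sets have sizes
\[
3,3,2,2,\ 3,3,2,2,\ \dots
\]
The degree of a vertex is the sum of the sizes of the adjacent sets, so it is at most $5$. By Proposition~\ref{prop:tree}, the curvatures of $x$ in $G_{4j}$ and in $G_{4j-1}$ differ by $2\cdot4^j/(4j+1)$. So one of them has absolute value at least $4^j/(4j+1)$. Both digraphs have at most $10j+1$ vertices.
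\end{proof}

\begin{remark}
By Proposition~\ref{prop:trivial}, an acyclic digraph of degree at most $5$ with $n$ vertices satisfies $|K_x|\leq 4^n$. So the largest absolute value of the curvature among such digraphs is $2^{\Theta(n)}$.
\end{remark}

\subsection{Degree six}

\begin{theorem}\label{th:six}
Every rational number is the curvature of a vertex in an acyclic digraph of degree at most $6$ without multisquares.
\end{theorem}

\begin{proof}
Let $m\geq 4$ be even, and choose integers $0\leq e_p\leq 2p-6$ for $3\leq p\leq m$. We build a tree with $p$ pairs at each depth $1\leq p\leq m$, and with $2+e_p$ additional singleton leaves at each depth $3\leq p\leq m$. Then
\[
n_0=1,\quad n_1=2,\quad n_2=4,\qquad n_p=2(p+1)+e_p\quad\text{for }3\leq p\leq m.
\]
For $p\geq 2$ we have $n_p\leq 4(p-1)$. So the nodes at depth $p$ can be attached to the $p-1$ pairs at depth $p-1$ in such a way that the children of each pair contain at most four vertices in total. To do this, attach the pairs first, at most two to each parent, and then use the remaining places for the singletons. The resulting digraph has $d^-\leq 2$ and $d^+\leq 4$ at every vertex. Since $m$ is even, Corollary~\ref{cor:tree} gives
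\[
K_x=\frac43+\sum_{p=3}^m(-1)^p\frac{e_p}{p+1}.
\]

Given $r\in\QQ$, write $r-\frac43=A-B-\frac aq$ with integers $A,B\geq 0$ and $0\leq a<q$. For $p\geq 7$, all values $0\leq e_p\leq p+1$ are allowed. Put $e_p=p+1$ for $A$ even indices and $B$ odd indices, all at least $7$. For one further index $p\geq 7$ with $2q\mid p+1$, put $e_p=a(p+1)/q$. Set the other $e_p$ to zero, and take an even $m$ larger than all chosen indices. Then $K_x=r$.
\end{proof}

\end{document}
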